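\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbf P}}
\def\kk{{\mathbf k}}
\def\OO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\rex{\rho^{\mathrm{exp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Rectangular blow-ups and theta functions]{Rectangular blow-ups of matrix spaces and theta functions on Kronecker moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

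Semistability can be detected by determinants. For vector bundles on a curve this is a theorem of Faltings \cite{Fa}. For representations of quivers it follows from \cite{CB}, or from the description of semi-invariants in \cite{DW}, \cite{DZ}, \cite{SV}. This paper is concerned with the size of the determinants that are needed in the basic case, that of a tuple of rectangular matrices.

We work over an algebraically closed field $\kk$ of arbitrary characteristic. A \emph{Kronecker module} $M$ of dimension $(p,q)$ consists of linear maps $X_1,\ldots,X_m:V\rightarrow W$, where $\dim V=p$ and $\dim W=q$. For $a,b\geq 1$ we set $A:=\kk^a$ and $B:=\kk^b$. The \emph{$(a,b)$-blow-up} of $M$ is the space of linear maps
$$\phi_Y:=\sum_{i=1}^m X_i\otimes Y_i:V\otimes A\longrightarrow W\otimes B,\qquad Y_i\in \Hom(A,B).$$
We denote by $\rho_M(a,b)$ the rank of $\phi_Y$ for general $Y$. A \emph{submodule} of $M$ is a pair of subspaces $V'\subset V$ and $W'\subset W$ with $X_i(V')\subset W'$ for all $i$. Every submodule produces a block of zeros in $\phi_Y$, so the rank is at most the \emph{expected rank}
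$$\rex_M(a,b):=\min\bigl\{a\dim (V/V')+b\dim W'\ :\ (V',W')\subset M\bigr\}.$$
The two numbers agree asymptotically along each ray \cite{CB}, but not in general. The standard example is the space of skew-symmetric $3\times 3$ matrices, for which $\rho_M(1,1)=2$ and $\rex_M(1,1)=3$.

\vskip 4pt
The effective theory of \emph{square} blow-ups rests on the Regularity Lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, which asserts that $\rho_M(a,a)$ is divisible by $a$. Its original proof uses division algebras, see also \cite{DM1}, \cite{DM2}. When $a$ and $b$ are coprime there is no division algebra to use, and no divisibility to expect. Our first result determines the possible ranks of blow-ups of every shape.

\begin{theorem}\label{regularity}
For every Kronecker module $M$ of dimension $(p,q)$ and all $a,b\geq 1$, there exist integers $0\leq x\leq p$ and $0\leq y\leq q$ such that
$$\rho_M(a,b)=xa+yb.$$
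Conversely, every integer of this form not exceeding $\min\{ap,bq\}$ is the rank of the $(a,b)$-blow-up of some module of dimension $(p,q)$.
\end{theorem}

Thus the rank always has the value that a submodule would impose, even when there is no such submodule. For $a=b$ one recovers the Regularity Lemma. The proof is short and elementary, and it applies to modules over any finite-dimensional algebra (Theorem \ref{algebras}).

The integers $x$ and $y$ are degrees of maps to Grassmannians. By comparing these degrees for consecutive values of $b$, we can often produce the missing submodule.

\begin{theorem}\label{expected}
Let $M$ be a Kronecker module of dimension $(p,q)$, with $q\geq 1$.
\begin{enumerate}
\item[(i)] If $b\equiv \pm j \pmod a$, where $j\geq 0$ and $a\geq q\cdot\max\{1,j\}$, then $$\rho_M(a,b)=\rex_M(a,b).$$
\item[(ii)] For all $a,b\geq 1$, one has
$$\rex_M(a,b)-\rho_M(a,b)<\gcd(a,b)\cdot \frac{q^2}{4a}.$$
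If $a\geq q^2/4$, then $\rho_M(a,b)=\rex_M(a,b)$ for every $b$.
\end{enumerate}
\end{theorem}

These bounds depend neither on $p$ nor on $m$. Transposition gives the same statements with $(a,q)$ and $(b,p)$ interchanged. For $j=1$ the hypothesis in (i) is optimal up to a factor of $3$, see Example \ref{sharp}.

\vskip 4pt
We now describe the application to moduli. Assume that $p$ and $q$ are coprime. The moduli space $\cN(m;p,q)$ of semistable Kronecker modules is smooth and projective \cite{Dr}, \cite{K}. It carries a natural ample line bundle $\Theta$, and invariants of $SL(V)\times SL(W)$ of degree $kpq$ give sections of $\Theta^{\otimes k}$. Derksen and Makam \cite{DM1} proved that a semistable tuple of $n\times n$ matrices has a non-singular $(d,d)$-blow-up for each $d\geq n-1$. In the present situation this shows that $\Theta^{\otimes k}$ is globally generated for $k\geq pq-1$. We refer to \cite{B+} for bounds valid for arbitrary acyclic quivers, to \cite{Iw} for matrices of low rank, and to \cite{PR}, \cite{LB} for the parallel problem on curves. Theorem \ref{expected} implies the following:

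\begin{theorem}\label{theta}
Let $p$ and $q$ be coprime positive integers.
\begin{enumerate}
\item[(i)] If $p\equiv \pm 1 \pmod q$ or $q\equiv \pm 1 \pmod p$, then $\Theta$ is globally generated on $\cN(m;p,q)$.
\item[(ii)] In all cases, $\Theta^{\otimes k}$ is globally generated for $k\geq \frac14\min\{p,q\}$.
\end{enumerate}
\end{theorem}

In case (i) the null cone is cut out by invariants of degree $pq$, the smallest degree in which non-constant invariants can occur. This applies to all the spaces $\cN(m;n,n+1)$, and to all coprime pairs with $\min\{p,q\}\in\{1,2,3,4,6\}$.

Theorem \ref{theta} falls short of the natural goal, which is the global generation of $\Theta$ for \emph{every} coprime pair. We do not prove this. The first pairs that we do not reach have $\min\{p,q\}=5$, see Question \ref{open}.

\vskip 4pt
Section 2 contains the proof of Theorem \ref{regularity}. In Section 3 we attach two subspaces to the kernel and the cokernel of $\phi_Y$, and we bound the degree with which they move. Theorem \ref{expected} is proved in Section 4, and Section 5 treats theta functions.

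\section{Pl\"ucker vectors and regularity}

We set $R:=\Hom(A,B)^{\oplus m}$ and regard $\phi:=\phi_Y$ as a linear map over the function field $\kk(R)$. A \emph{row} of $Y$ is the collection of the $\beta$-th rows of $Y_1,\ldots,Y_m$, for a fixed index $\beta$. A \emph{column} is defined in the same way. Appending zero maps to $M$ changes nothing, so we assume that $m\geq 2$.

\begin{definition}
Let $U$ be a vector space over $\kk$ and let $L\subset U\otimes \kk(R)$ be a subspace of dimension $n$. The \emph{Pl\"ucker vector} $\pi_L\in \bigwedge^n U\otimes \kk[R]$ is a generator of $\bigwedge^n L$ whose coordinates are polynomials without common factor. We call $L$ \emph{constant} if it is defined over $\kk$.
\end{definition}

Since $\kk[R]$ is factorial, $\pi_L$ is unique up to a factor in $\kk^*$. We think of $L$ as a rational map $Y\mapsto L(Y)$ to a Grassmannian.

\begin{lemma}\label{degrees}
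Let $L\subset U\otimes \kk(R)$ be a subspace.
\begin{enumerate}
\item[(i)] If $L(Yg)=L(Y)$ for all $g\in GL(A)$, then $\pi_L$ is homogeneous of one and the same degree in each column of $Y$.
\item[(ii)] If $L(gY)=L(Y)$ for all $g\in GL(B)$, then $\pi_L$ is homogeneous of one and the same degree $d(L)$ in each row of $Y$.
\item[(iii)] If both conditions hold, then $\deg \pi_L=b\cdot d(L)$ is divisible by $a$, and $L$ is constant precisely when $d(L)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), uniqueness gives $\pi_L(Yg)=\chi(g)\pi_L(Y)$ for a character $\chi$ of $GL(A)$. This character is a power of the determinant, and the claim follows by taking $g$ diagonal. The proof of (ii) is the same. For (iii), we compute the total degree first by rows and then by columns.
\end{proof}

A subspace satisfying both conditions will be called \emph{invariant}. The next proof expresses the rank of a linear matrix through the degrees of its kernel and image. This goes back to Kronecker's theory of pencils, and it is a basic tool in the work of Eisenbud and Harris \cite{EH}. We combine it with the two group actions.

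\vskip 4pt
\noindent
\emph{Proof of Theorem \ref{regularity}.}
We write $\rho:=\rho_M(a,b)$ and $K:=\Ker \phi$. Let $u$ be the Pl\"ucker vector of $K^{\perp}\subset (V\otimes A)^{\vee}\otimes\kk(R)$, and let $v$ be that of $\Ima \phi$. The map $\bigwedge^{\rho}\phi$ has rank one, hence
\begin{equation}\label{factor}
\bigwedge^{\rho}\phi=f\cdot u\otimes v
\end{equation}
for some $f\in \kk(R)^*$. The products $u_Iv_J$ of the coordinates of $u$ and $v$ have no common factor, therefore $f$ is a polynomial.

The image of $\phi_Y$ does not change under $GL(A)$. By Lemma \ref{degrees}, the vector $v$ has some degree $x\geq 0$ in each column, so its total degree is $xa$.

For $g\in GL(B)$ we have $\phi_{gY}=(1\otimes g)\circ \phi_Y$. The kernel does not change, so $u$ has degree $d(K)$ in each row. The vector $v(gY)$ is a constant multiple of $\bigwedge^{\rho}(1\otimes g)\,v(Y)$, again by uniqueness. It follows from (\ref{factor}) that $GL(B)$ acts on $f$ by a character. Consequently $f\cdot u$ has some degree
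\begin{equation}\label{ydk}
y\geq d(K)
\end{equation}
in each row, and its total degree is $yb$.

Comparing total degrees in (\ref{factor}), we find $\rho=xa+yb$. A minor of $\phi$ has degree at most $p$ in each column of $Y$ and at most $q$ in each row. Hence $x\leq p$ and $y\leq q$.

For the converse, we fix $V'\subset V$ of codimension $x$ and $W'\subset W$ of dimension $y$, and let the $X_i$ span the space of all maps sending $V'$ to $W'$. The blow-up consists of all maps sending $V'\otimes A$ to $W'\otimes B$. Its general element has rank $\min\{ap,\ bq,\ xa+yb\}$.
\hfill $\Box$

\vskip 4pt
The same argument applies to general presentations. Let $\Lambda$ be a finite-dimensional $\kk$-algebra with indecomposable projective modules $P_1,\ldots,P_n$. For $\delta\in \ZZ^n$ we set
$$P_+:=\bigoplus_{\delta_i>0}P_i^{\oplus \delta_i}\quad \mbox{ and }\quad P_-:=\bigoplus_{\delta_j<0}P_j^{\oplus (-\delta_j)}.$$
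If $M$ is a finite-dimensional $\Lambda$-module, we write $\hom(\delta,M):=\dim \Hom(N,M)$, where $N$ is the cokernel of a general map $P_-\rightarrow P_+$. The relation between $\hom(k\delta,M)$ for large $k$ and the submodules of $M$ is the subject of \cite{CB} and \cite{Fe}. The following statement holds without passing to a multiple.

\begin{theorem}\label{algebras}
There exist integers $0\leq \beta_i\leq \dim \Hom(P_i,M)$ such that $$\hom(\delta,M)=\sum_{i=1}^n \delta_i\beta_i.$$
\end{theorem}
\begin{proof}
Set $m_i:=\dim\Hom(P_i,M)$. The map $\Hom(P_+,M)\rightarrow \Hom(P_-,M)$ depends linearly on the presentation. Its image is unchanged by $\prod_{\delta_i>0}GL_{\delta_i}$, and its kernel is unchanged by $\prod_{\delta_j<0}GL_{-\delta_j}$. We factor its last non-zero exterior power as in (\ref{factor}). As before, $v$ has some degree $0\leq x_i\leq m_i$ in the variables belonging to each copy of $P_i$ in $P_+$. Similarly, $f\cdot u$ has some degree $0\leq y_j\leq m_j$ in the variables belonging to each copy of $P_j$ in $P_-$. The rank is therefore $\sum x_i\delta_i-\sum y_j\delta_j$. We take $\beta_i:=m_i-x_i$ when $\delta_i>0$, and $\beta_j:=y_j$ when $\delta_j<0$. The remaining entries of $\beta$ are set equal to $0$.
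\end{proof}

\section{The supports of the kernel and of the cokernel}

We return to a Kronecker module $M$, and keep the integers $x$ and $y$ constructed in the proof of Theorem \ref{regularity}. An element of $K=\Ker\phi$ is an $a$-tuple $(z_1,\ldots,z_a)$ of vectors in $V\otimes \kk(R)$. An element of $C:=\Ker \phi^{\vee}$ is a $b$-tuple $(c_1,\ldots,c_b)$ of vectors in $W^{\vee}\otimes \kk(R)$.

\begin{definition}\label{supports}
The subspace $\Omega=\Omega(M)\subset W\otimes \kk(R)$ is the span of all vectors $X_i(z_{\alpha})$, where $z\in K$. The subspace $\Sigma=\Sigma(M)\subset W^{\vee}\otimes \kk(R)$ is the span of all vectors $c_{\beta}$, where $c\in C$.
\end{definition}

Both subspaces are invariant. They annihilate each other, by a standard observation on spaces of matrices of bounded rank, cf. \cite{Fl}. Indeed, we differentiate the identity $\phi(z)=0$ with respect to the entry $(\beta,\alpha)$ of $Y_i$, and then apply $c\in C$. This gives $c_{\beta}\bigl(X_i(z_{\alpha})\bigr)=0$, that is,
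\begin{equation}\label{petri}
\Omega\subset \Sigma^{\perp}.
\end{equation}

\begin{lemma}\label{constant}
If $\Omega$ or $\Sigma$ is constant, then $\rho_M(a,b)=\rex_M(a,b)$.
\end{lemma}
\begin{proof}
We set $W':=\Omega$ in the first case and $W':=\Sigma^{\perp}$ in the second. Let $V':=\bigcap_i X_i^{-1}(W')$ and $M':=(V',W')$.

In the first case $K\subset V'\otimes A\otimes \kk(R)$, so the blow-ups of $M$ and $M'$ have the same kernel. Hence $\Omega(M')=W'$, and (\ref{petri}) gives $\Sigma(M')=0$. The general element of the blow-up of $M'$ is thus surjective, and $\dim K=a\dim V'-b\dim W'$.

In the second case the blow-ups of $M$ and $M/M'$ have the same cokernel. Hence $\Sigma(M/M')=(W/W')^{\vee}$, and (\ref{petri}) gives $\Omega(M/M')=0$. The maps $X_i$ have no common kernel on $V/V'$, so the general element of the blow-up of $M/M'$ is injective. Therefore $\dim C=b\dim (W/W')-a\dim (V/V')$.

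In either case $\rho_M(a,b)=a\dim(V/V')+b\dim W'$.
\end{proof}

We now fix $a$ and let $b$ vary. We set $\rho_M(a,0):=0$ and
$$\Delta_b:=\rho_M(a,b)-\rho_M(a,b-1).$$
Let $\eta_1,\ldots,\eta_b$ be the rows of $Y$. Each row defines a map $\widehat{\eta}_{\beta}:V\otimes A\rightarrow W$, and $\phi=(\widehat{\eta}_1,\ldots,\widehat{\eta}_b)$. Clearly $0\leq \Delta_b\leq q$. The sequence $\Delta_b$ is non-increasing, as observed in \cite{DM1}. We need to know that the integer $y$ separates two consecutive terms, and what happens when it equals one of them.

\begin{proposition}\label{interlace}
One has $\Delta_{b+1}\leq y\leq \Delta_b$. Moreover:
\begin{enumerate}
\item[(i)] If $y=\Delta_b$, then $d(\Sigma)\leq \dim \Sigma$.
\item[(ii)] If $y=\Delta_{b+1}$, then $d(\Omega)\leq \dim \Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with the upper bound and with (i). Let $\kk':=\kk(\eta_1,\ldots,\eta_{b-1})$, let $\phi':=(\widehat{\eta}_1,\ldots,\widehat{\eta}_{b-1})$ and let $W_0:=\widehat{\eta}_b(\Ker \phi')$. Then $\dim W_0=\Delta_b$, and there is an exact sequence
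$$0\longrightarrow W_0\longrightarrow \Ima \phi\longrightarrow \Ima \phi'\longrightarrow 0.$$
We choose a set $J'$ of coordinates on $W^{\oplus (b-1)}$ which restrict to a basis of $(\Ima \phi')^{\vee}$. Let $T$ run over the sets of $\Delta_b$ coordinates on the last copy of $W$. By the exact sequence, the polynomials $v_{J'\cup T}$ are the Pl\"ucker coordinates of $W_0$, up to a common non-zero factor. A minor of $\phi$ with row set $J'\cup T$ has degree $\Delta_b$ in $\eta_b$. By (\ref{factor}), each non-zero $v_{J'\cup T}$ then has degree $\Delta_b-y$ in $\eta_b$. This proves that $y\leq \Delta_b$.

If equality holds, then $W_0$ is defined over $\kk'$. Take $w\in W_0^{\perp}\subset W^{\vee}\otimes \kk'$. The functional $w\circ \widehat{\eta}_b$ is linear in $\eta_b$, and each of its coefficients vanishes on $\Ker \phi'$. We can therefore write
$$w_1\circ \widehat{\eta}_1+\cdots+w_{b-1}\circ \widehat{\eta}_{b-1}+w\circ \widehat{\eta}_b=0,$$
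where $w_1,\ldots,w_{b-1}\in W^{\vee}\otimes \kk'[\eta_b]$ are linear in $\eta_b$. The last component of any element of $C$ annihilates $W_0$. Hence $C$ is spanned by the tuples $(w_1,\ldots,w_{b-1},w)$ together with $\Ker (\phi')^{\vee}$, which is defined over $\kk'$. It follows that $\Sigma$ has a basis of vectors of degree at most $1$ in $\eta_b$, with coefficients in $\kk'$. Their exterior product has degree at most $\dim \Sigma$. By Gauss' Lemma the coordinates of $\pi_{\Sigma}$ remain coprime in $\kk'[\eta_b]$, so this product is a polynomial multiple of $\pi_{\Sigma}$. This proves (i).

\vskip 3pt
For the remaining assertions, we choose general rows $\eta_1,\ldots,\eta_{b-1},\eta,\eta'$ with entries in $\kk$ and consider the pencil
$$Y(s,t):=(\eta_1,\ldots,\eta_{b-1},\ s\eta+t\eta'),\qquad [s:t]\in \PP^1.$$
The zero loci of $\pi_K$ and $\pi_{\Omega}$ have codimension at least $2$ and are stable under scaling of the last row, so the pencil avoids them. Thus $K$ and $\Omega$ define subbundles of trivial bundles on $\PP^1$, of degrees $-d(K)$ and $-d(\Omega)$. We write the first of these as $\bigoplus_{\nu}\OO_{\PP^1}(-d_{\nu})$, with $d_{\nu}\geq 0$. Its global sections are the vectors killed by all $b+1$ chosen rows. They form a space of dimension $\dim K-\Delta_{b+1}$, hence exactly $\Delta_{b+1}$ of the integers $d_{\nu}$ are positive. Using (\ref{ydk}), we obtain
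$$\Delta_{b+1}\leq \sum_{\nu} d_{\nu}=d(K)\leq y.$$
If equality holds, then $d_{\nu}\leq 1$ for all $\nu$. The bundle defined by $\Omega$ is then generically generated by copies of $\OO_{\PP^1}$ and $\OO_{\PP^1}(-1)$. Its degree is at least $-\dim \Omega$, which proves (ii).
\end{proof}

\section{Blow-ups of expected rank}

\noindent
\emph{Proof of Theorem \ref{expected} (i).}
If $\Delta_b=q$, then $\Delta_1=\cdots=\Delta_b=q$ and $\phi$ is surjective, so there is nothing to prove. We assume from now on that $\Delta_b<q$. By Theorem \ref{regularity}, the rank $\rho_M(a,b_0)$ is divisible by $a$ whenever $b_0$ is.

\vskip 3pt
\emph{Case $b\equiv j$, with $j\geq 1$.} Replacing $j$ by the least positive residue of $b$, we write $b=b_0+j$, where $b_0\geq 0$ is divisible by $a$. The integer
$$\sum_{i=b_0+1}^{b}(\Delta_i-y)=\rho_M(a,b)-\rho_M(a,b_0)-jy=xa+yb_0-\rho_M(a,b_0)$$
is divisible by $a$. By Proposition \ref{interlace}, each term lies between $0$ and $q$, and the last one is smaller than $q$. The sum is thus smaller than $jq\leq a$, hence it vanishes. In particular $y=\Delta_b$, and so $d(\Sigma)\leq \dim \Sigma$.

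If $\dim \Sigma=q$, then $\Sigma$ is constant. Otherwise $0\leq j\cdot d(\Sigma)<jq\leq a$. Lemma \ref{degrees} shows that $j\cdot d(\Sigma)\equiv b\cdot d(\Sigma)\equiv 0 \pmod a$. Hence $d(\Sigma)=0$, and $\Sigma$ is again constant. We conclude by Lemma \ref{constant}.

\vskip 3pt
\emph{Case $b\equiv -j$, with $j\geq 1$.} We set $b_0:=b+j$. The integer
$$\sum_{i=b+1}^{b_0}(y-\Delta_i)=jy+\rho_M(a,b)-\rho_M(a,b_0)=xa+yb_0-\rho_M(a,b_0)$$
is divisible by $a$. Each term lies between $0$ and $q-1$, because $y\leq \Delta_b<q$. The sum therefore vanishes. Hence $y=\Delta_{b+1}$ and $d(\Omega)\leq \dim \Omega$. Exactly as in the previous case, $\Omega$ is constant and Lemma \ref{constant} applies.

\vskip 3pt
\emph{Case $b\equiv 0$.} The first case applies to $b+1$, so there is a submodule $(V',W')$ with $\rho_M(a,b+1)=a\dim(V/V')+(b+1)\dim W'$. Then
$$0\leq a\dim (V/V')+b\dim W'-\rho_M(a,b)=\Delta_{b+1}-\dim W'<q\leq a.$$
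This integer is divisible by $a$, so it is zero.
\hfill $\Box$

\vskip 4pt
For an arbitrary residue of $b$ we have no control over the splitting type on pencils. We use instead the Harder--Narasimhan filtrations of the kernel and the cokernel.

\vskip 4pt
\noindent
\emph{Proof of Theorem \ref{expected} (ii).}
We set $\gamma:=\gcd(a,b)$ and $\epsilon(M):=\rex_M(a,b)-\rho_M(a,b)$. By Theorem \ref{regularity}, the integer $\epsilon(M)$ is divisible by $\gamma$, so the second assertion follows from the first. We prove the first one by induction on $q$, noting that $\epsilon(M)=0$ when $W=0$.

Dividing $V$ by $\bigcap_i \Ker X_i$ changes neither the rank nor the expected rank. We may therefore assume that the maps $X_i$ have no common kernel. We put $h:=\dim K$ and $e:=\dim C$, so that $\epsilon(M)\leq \min\{h,e\}$. We may assume that $h$ and $e$ are positive.

On the projective space $\PP(R)$, the subspaces $K$ and $C$ define saturated subsheaves
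$$\cK\subset V\otimes A\otimes \OO\quad \mbox{ and }\quad \cC\subset (W\otimes B)^{\vee}\otimes \OO.$$
The degree of such a sheaf is minus the total degree of its Pl\"ucker vector. Hence
$$\deg \cK\geq -yb\quad \mbox{ and }\quad \deg \cC=-xa=e-(q-y)b>-(q-y)b.$$
Let $\cK_1\subset \cK$ and $\cC_1\subset \cC$ be the maximal destabilizing subsheaves for slope semistability. We define $\Omega_1\subset \Omega$ and $\Sigma_1\subset \Sigma$ as in Definition \ref{supports}, using only the generic fibres of $\cK_1$ and $\cC_1$. Both subspaces are non-zero. They are invariant, by the uniqueness of the Harder--Narasimhan filtration. Their dimensions $q_1$ and $q_2$ satisfy $q_1+q_2\leq q$, by (\ref{petri}).

\vskip 3pt
Suppose that $\Omega_1$ is constant, and let $M'':=(V,W/\Omega_1)$. By (\ref{petri}), the image of $\phi$ contains $\Omega_1\otimes B$, hence $\rho_M(a,b)=bq_1+\rho_{M''}(a,b)$. Taking preimages of submodules gives $\rex_M(a,b)\leq bq_1+\rex_{M''}(a,b)$. Thus $\epsilon(M)\leq \epsilon(M'')$, and we conclude by induction.

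Suppose that $\Sigma_1$ is constant. We set $W':=\Sigma_1^{\perp}$ and $V':=\bigcap_iX_i^{-1}(W')$, and let $M':=(V',W')$. By (\ref{petri}), the kernel $K$ lies in $V'\otimes A\otimes\kk(R)$, hence $\rho_M(a,b)=a\dim (V/V')+\rho_{M'}(a,b)$. Every submodule of $M'$ is a submodule of $M$. Thus $\epsilon(M)\leq \epsilon(M')$, and induction applies again.

\vskip 3pt
Assume finally that neither subspace is constant. By Lemma \ref{degrees}, both Pl\"ucker vectors have total degree at least $ab/\gamma$. The subspace $\Omega_1$ is the generic fibre of the image of a map $\cK_1^{\oplus am}\rightarrow W\otimes \OO$. The source is semistable of slope at least $-yb/h$, so the image and its saturation have slope at least $-yb/h$. The same reasoning applies to the map $\cC_1^{\oplus b}\rightarrow W^{\vee}\otimes \OO$. We obtain
$$\frac{ab}{\gamma}\leq \deg \pi_{\Omega_1}\leq \frac{q_1yb}{h}\quad \mbox{ and }\quad \frac{ab}{\gamma}\leq \deg \pi_{\Sigma_1}<\frac{q_2(q-y)b}{e}.$$
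Multiplying these inequalities, we find
$$\epsilon(M)^2\leq he<\frac{\gamma^2}{a^2}\cdot q_1q_2\cdot y(q-y)\leq \Bigl(\frac{\gamma q^2}{4a}\Bigr)^2,$$
as required.
\hfill $\Box$

\begin{example}\label{sharp}
For $j=1$, the hypothesis $a\geq q$ cannot be weakened to $a\geq q/3$, for any value of $a$. Let $V$ have basis $f_1,f_2,f_3$, let $e_1,\ldots,e_{a-1}$ be a basis of $\kk^{a-1}$, and set $W:=(V\otimes \kk^{a-1})\oplus \bigwedge^2V$. Thus $q=3a$. We define
$$X_i(z):=(z\otimes e_i,\ 0)\ \mbox{ for } 1\leq i\leq a-1,\qquad X_{a-1+i}(z):=(0,\ f_i\wedge z)\ \mbox{ for } 1\leq i\leq 3.$$
Since $\dim (V\wedge V')\geq \dim V'$ for every $V'\subset V$, each submodule satisfies $\dim W'\geq a\dim V'$. Hence $\rex_M(a,1)=3a$. On the other hand, for general $Y_i\in A^{\vee}$ we can choose $0\neq t\in A$ killed by $Y_1,\ldots,Y_{a-1}$. Setting $z:=\sum_{i=1}^3 Y_{a-1+i}(t)f_i$, we find that $\phi_Y(z\otimes t)=0$. Therefore $\rho_M(a,1)<3a$.
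\end{example}

\section{Theta functions on Kronecker moduli spaces}

A module $M$ of dimension $(p,q)$ is \emph{semistable} if $p\dim W'\geq q\dim V'$ for every submodule $(V',W')$. By \cite{K}, this is GIT semistability for the action of $GL(V)\times GL(W)$ on $\Hom(V,W)^{\oplus m}$, with respect to the character
$$(g,g')\mapsto \det(g)^{-q}\det(g')^{p}.$$
When $p$ and $q$ are coprime, semistable modules are stable, and this character descends to the ample line bundle $\Theta$ on the quotient $\cN(m;p,q)$.

For $(a,b)=(kq,kp)$, the map $\phi_Y$ is a square matrix of size $kpq$. For each fixed $Y$, the \emph{theta function}
$$\theta_Y(M):=\det\Bigl(\sum_{i=1}^m X_i\otimes Y_i\Bigr)$$
transforms by the $k$-th power of the character above. It therefore defines a section of $\Theta^{\otimes k}$.

\vskip 4pt
\noindent
\emph{Proof of Theorem \ref{theta}.}
Let $M$ be semistable. Every submodule satisfies
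$$kq\dim (V/V')+kp\dim W'\geq kpq,$$
so $\rex_M(kq,kp)=kpq$. Hence some $\theta_Y$ is non-zero at $M$ as soon as the $(kq,kp)$-blow-up has the expected rank.

Transposing the maps $X_i$ and $Y_i$ interchanges $p$ and $q$, and it preserves both semistability and the determinant. In (i) we may thus assume that $p\equiv \pm 1\pmod q$, and we apply Theorem \ref{expected} (i) with $(a,b)=(q,p)$ and $j=1$. In (ii) we may assume that $q\leq p$. Then $a=kq\geq q^2/4$, and Theorem \ref{expected} (ii) applies.
\hfill $\Box$

\begin{remark}
Coprimality cannot be dropped. The space of skew-symmetric $3\times 3$ matrices is semistable, but all the theta functions of lowest degree, namely $\det(\sum_i t_iX_i)$ with $t_i\in \kk$, vanish on it.
\end{remark}

For an arbitrary coprime pair and a semistable module $M$, Theorem \ref{expected} (ii) shows that the general element of the $(q,p)$-blow-up, a matrix of size $pq$, has corank smaller than $\frac14\min\{p,q\}$. We know no example in which this corank is positive, and we leave the following problem open.

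\begin{question}\label{open}
Does the equality $\rho_M(a,b)=\rex_M(a,b)$ hold for every $b$ as soon as $a\geq q$? In particular, is $\Theta$ globally generated on $\cN(m;p,q)$ for all coprime $p$ and $q$?
\end{question}

\end{document}
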